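\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ep{\epsilon}
\def\pa{\partial}
\def\ind{\operatorname{ind}}
\def\ad{\operatorname{ad}}
\def\sign{\operatorname{sign}}
\def\fg{\mathfrak g}
\def\cF{\mathcal F}
\def\cU{\mathcal U}

\begin{document}

\title[Fixed points without isometries]{The fixed point theorem for foliations without isometries: persistence of compact leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lefschetz fixed point theorem for deformations of nilpotent group actions which preserve no metric. It implies that a torus fibration with trivial monodromy, over a base of any dimension with nonzero Euler characteristic, keeps a compact leaf under every real analytic deformation. So does a product fibration over such a base whose fibre has virtually polycyclic fundamental group. For smooth deformations the conclusions hold to infinite order. We also obtain a fixed point formula, and a version for leafwise actions in the presence of a holonomy invariant measure.
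\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $h$ be a smooth self-map of a closed manifold. If its Lefschetz number $L(h)$ is not zero, then $h$ has a fixed point. If moreover a torus acts and commutes with $h$, the point can be chosen fixed by the torus. This is a simple instance of the localization principle of Atiyah and Segal \cite{AS}. For foliations, Heitsch and Lazarov \cite{HL} proved a Lefschetz formula in the presence of a holonomy invariant measure. Benameur and Heitsch \cite{BH10,BH24} attached Lefschetz numbers $L_C(h;E,d)$ to closed holonomy invariant currents $C$, and localized them at the fixed set of the compact group generated by an isometry $h$. Their method depends on the compactness of that group.

The groups that a foliation itself provides, its holonomy groups, are discrete and need not preserve a metric. For them a common fixed point is a compact leaf, and the fixed point problem becomes the problem of stability. Let $V\to B$ be a fibration with closed connected fibre $L$. Must a foliation close to it have a compact leaf close to a fibre?

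The answer is yes if $H^1(L;\R)=0$ \cite{Th,LR}. It is also yes if $H^1(L;\R)=\R$, the monodromy on this group is trivial and $\chi(B)\neq0$, by work of Seifert, Fuller, and Bonatti and Haefliger \cite{Se,Fu,BoH}. In that case essentially one holonomy map matters. When $b_1(L)\geq2$, several maps must have a \emph{common} fixed point. This question goes back to Rosenberg; see \cite{NY} for a recent discussion. The positive answers known to us concern two-dimensional bases: Bonatti \cite{Bo89,Bo90} treated torus fibres, and Druck, Fang and Firmo \cite{DFF} treated nilpotent fundamental groups over $S^2$. See also \cite{Ri}. These results extend the theorems of Lima and Plante on flows on surfaces \cite{Li,Pl}. For commuting flows in dimensions three and four, see \cite{Bo92,BS,ABS}.

We are thus led to three problems, in arbitrary dimension.
\begin{enumerate}
\item Show that the fixed point index of one holonomy map forces a fixed point of the whole deformed holonomy group.
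\item Express this index by local contributions of the common fixed points.
\item For leafwise actions, replace the index by the Lefschetz number of an invariant current.
\end{enumerate}

Let $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ be the lower central series of a finitely generated group. We say that $\Gamma$ has \emph{finite Malcev rank} if $\Gamma_s/\Gamma_{s+1}$ is finite for some $s$. This holds for all virtually polycyclic groups, since the ranks of these quotients add up to at most the Hirsch length. It also holds when $b_1(\Gamma)\leq1$. Our main application is the following.

\medskip\noindent{\bf Theorem \ref{stab}.}
{\em Let $V\to B$ be a real analytic fibration of closed manifolds with connected fibre $L$, let $\Gamma=\pi_1(L)$, and assume $\chi(B)\neq0$. Suppose that either
\begin{itemize}
\item[(a)] the fibration is a product and $\Gamma$ has finite Malcev rank, or
\item[(b)] $\Gamma_2/\Gamma_3$ is finite (for instance $L$ is a torus), and the monodromy on $H_1(L;\R)$ is trivial.
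\end{itemize}
Then every real analytic deformation $F_t$ of the foliation by fibres has, for all small $t$, a compact leaf close to a fibre and diffeomorphic to it.}

\medskip
Part (a) is the case $h=\mathrm{id}$ of our answer to the first problem. Here $\ind(h,K)$ is the fixed point index of a smooth map $h$ at an isolated compact set $K$ of fixed points. A deformation of $(h,\Gamma)$ is a family of maps $h_t$ and of actions $\rho_t$ of $\Gamma$ commuting with them, defined near $K$, with $h_0=h$ and $\rho_0$ trivial.

\medskip\noindent{\bf Theorem \ref{lef}.}
{\em Suppose that $\Gamma$ has finite Malcev rank and $\ind(h,K)\neq0$. For every smooth deformation and every $m$, some point near $K$ is moved a distance $O(t^m)$ by $h_t$ and by the generators of $\rho_t(\Gamma)$. If the deformation is real analytic, then $h_t$ and $\rho_t(\Gamma)$ have a common fixed point near $K$ for all small $t$.}

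\medskip
For connected nilpotent Lie groups the conclusion is exact in the smooth category (Corollary \ref{lie}). Thus the statement about tori in the first paragraph needs no compactness. The second problem is solved for nondegenerate fixed points in Theorem \ref{formula}. The third is solved in Theorem \ref{meas} for the de Rham complex, $h=\mathrm{id}$, and currents given by transverse measures.

The results on surfaces quoted above allow arbitrary $C^1$-small perturbations. We do not reach that generality. For discrete groups our fixed points are exact for analytic deformations, and exact to infinite order for smooth ones.

The proofs let the group act with a slowly varying parameter. We perturb the fixed point equation so that each solution starts a \emph{slow orbit}, one whose differences of every order are small. We then estimate a determinant in two ways, and find that slow orbits occur only near common fixed points. The perturbation comes from a quantitative Sard lemma, proved by Yomdin's method of polynomial approximation \cite{Yo,YC}. The ordinary Sard theorem was used for commuting vector fields in \cite{ABS}, and slow orbits are a standard notion of singular perturbation theory.

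Section 2 passes from deformations to vector fields. Section 3 contains the Sard lemma. Section 4 proves the Lefschetz theorem and the fixed point formula. Section 5 treats invariant measures, and Section 6 treats compact leaves.

\section{Deformations and their logarithms}

Let $M$ be a manifold of dimension $n\geq1$ embedded in $\R^N$, analytically if $M$ is analytic. The coordinates of $\R^N$ are $x^1,\dots,x^N$, and distances are measured there. A smooth family depending on $t$ is \emph{flat} if its Taylor series in $t$ at $t=0$ vanishes. It is then $O(t^m)$ for every $m$, with all its derivatives, uniformly on compact sets. We write $\equiv$ for equality up to a flat term.

Let $K\subset M$ be compact, and let $h$ be a smooth map from a neighborhood of $K$ to $M$ whose fixed point set is $K$. The index $\ind(h,K)$ is additive and is unchanged by uniformly small perturbations. It equals $L(h)$ when $h$ is a self-map of a closed manifold \cite{Do}.

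Let $\Gamma$ be generated by $g_1,\dots,g_d$, with $\Gamma_s/\Gamma_{s+1}$ finite. The later quotients are then finite too, so we may take $s\geq2$.

\begin{definition}
A deformation of $(h,\Gamma)$ consists of maps $h_t(x)$ and $\rho_t(g)(x)$, $g\in\Gamma$, defined and smooth in $(x,t)$ near $K\times\{0\}$, such that, as germs,
$$h_0=h,\quad \rho_0(g)=\mathrm{id},\quad \rho_t(gg')=\rho_t(g)\rho_t(g'),\quad h_t\rho_t(g)=\rho_t(g)h_t .$$
Its displacement is $D_t(x)=\big(|h_t(x)-x|^2+\sum_a|\rho_t(g_a)(x)-x|^2\big)^{1/2}$.
\end{definition}

\begin{definition}
A nilpotent system consists of a smooth family $h_t$ with $h_0=h$, and smooth families of vector fields $Y_1,\dots,Y_d$ near $K$ which vanish at $t=0$. We require that $Dh_t(Y_a)\equiv Y_a\circ h_t$, and that all brackets of length $s$ in the $Y_a$ be flat. We put $|Y|=\max_{a,\alpha}|Y_ax^\alpha|$.
\end{definition}

\begin{lemma}\label{log}
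Every deformation gives a nilpotent system with $\exp Y_a\equiv\rho_t(g_a)$.
\end{lemma}

\begin{proof}
Let $W$ be a small neighborhood of $K$. The Taylor expansion of $\rho_t(g_a)^*$ is an automorphism of $C^\infty(W)[[t]]$ congruent to the identity modulo $t$. Its logarithm is a derivation, that is, a formal vector field. By Borel's lemma it is the Taylor series of a smooth family $Y_a$. Since $h_t^*$ commutes with $\rho_t(g_a)^*$, it commutes with the logarithm. Hence $Dh_t(Y_a)\equiv Y_a\circ h_t$.

Let $w$ be an iterated commutator of $s$ generators. Some power $w^m$, $m\geq1$, equals in $\Gamma$ a word $w'$ lying in the $(s+1)$-st term of the lower central series of the free group. Shrink $W$ so that these finitely many relations hold near $W\times\{0\}$.

Suppose that the least order $\nu$ in $t$ of a bracket of length $s$ is finite. Longer brackets have order $>\nu$. By the Campbell--Hausdorff formula, $\log\rho_t(w')^*$ has order $>\nu$, while $\log\rho_t(w)^*$ is, up to sign and terms of order $>\nu$, the bracket corresponding to $w$. Since $m\log\rho_t(w)^*=\log\rho_t(w')^*$, every such bracket has order $>\nu$. They span the brackets of length $s$, so this is a contradiction.
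\end{proof}

Let $\fg$ be the free Lie algebra on $e_1,\dots,e_d$ modulo brackets of length $s$. It is graded by length. Choose a basis $e_I$ of brackets, and let $\theta e_I$ be the same bracket of the $Y_a$. The resulting linear map $\theta$ satisfies $[\theta u,\theta v]\equiv\theta[u,v]$. Consequently
\begin{equation}\label{transport}
Dh_t(\theta v)\equiv\theta v\circ h_t,\qquad
D(\exp\theta u)(\theta v)\equiv\theta(e^{-\ad u}v)\circ\exp\theta u .
\end{equation}
For the second formula, replace $u$ by $\tau u$: both sides solve the same linear differential equation in $\tau$, up to a flat term. Since the derivatives of the $Y_a$ are $O(t)$, induction on length gives
\begin{equation}\label{deep}
|\theta e_I(x)|=O\big(t\,|Y|(x)\big)\quad\text{if $e_I$ has length at least 2.}
\end{equation}

\section{Logarithmic lifts}

Fix $0<\delta<1/2$, an integer $k\geq1$, a compact set $Z\subset M$, and a compact box $\Pi\subset\R^p$ with coordinate vector fields $\pa_1,\dots,\pa_p$. For each small $\ep>0$, let $\cF$ be a list, of fixed length, of smooth functions on a fixed neighborhood of $Z\times\Pi$. Assume that for every $r$ their $C^r$ norms are bounded independently of $\ep$.

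\begin{definition}
A parameter $c$ is good if for every $x\in Z$ and every $i$ there is $\xi\in T_xM$ such that, at $(x,c)$,
\begin{equation}\label{good}
|\xi|<\ep^{-\delta},\qquad |(\pa_i+\xi)g|<\ep^{-\delta}\big(|g|+\ep^k\big)\quad\text{for all }g\in\cF .
\end{equation}
\end{definition}

We use two standard facts about a semialgebraic family of sets and maps \cite{vdD}. First, choices can be made semialgebraically in the family. Second, each function of one variable in the family is $C^1$ and monotone on the pieces of a partition of its domain into a uniformly bounded number of points and intervals.

\begin{lemma}\label{sard}
For all $c\in\Pi$ outside a set of measure $O(\ep^{\delta/5})$, every parameter within distance $\ep^{1/2}$ of $c$ is good. The implied constant depends on $\cF$ only through its length and its $C^r$ bounds.
\end{lemma}

\begin{proof}
Let $\kappa=\delta/(4(n+p))$. Using finitely many charts, cover the product of $Z$ with a slightly larger box by $O(\ep^{-\delta/4})$ cubes $Q$ of side $\ep^\kappa$. Fix $r$ with $\kappa r>k$. On each $Q$, replace $g\in\cF$ by its Taylor polynomial $\tilde g$ of degree $r$. For small $\ep$, the $C^1$ error is at most $\ep^k$.

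Put $R=\ep^{-\delta/2}$. Let $E_{Q,i}$ be the set of $c$ for which, at some point $(x,c)\in Q$, no vector $\xi$ satisfies
\begin{equation}\label{poly}
|\xi|\leq R,\qquad |(\pa_i+\xi)\tilde g|\leq R\big(|\tilde g|+\ep^k\big)\quad\text{for all }g\in\cF ,
\end{equation}
where $|\xi|$ is measured in the chart. For small $\ep$, \eqref{poly} implies \eqref{good}. So a parameter outside all the $E_{Q,i}$ is good. These sets belong to one semialgebraic family, whose parameters are $R$, $\ep^k$, the cube, and the coefficients of the polynomials.

Take a line parallel to the $i$-th axis, with coordinate $\tau$. On its intersection with $E_{Q,i}$, choose semialgebraically a point $x(\tau)$ at which \eqref{poly} has no solution. Apart from finitely many points, this intersection is a bounded number of intervals on which the coordinates of $x(\tau)$ and the functions $\gamma_g(\tau)=\tilde g(x(\tau),\tau)$ are $C^1$ and monotone. The vector $\xi=x'(\tau)$ violates \eqref{poly}, so
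$$|x'(\tau)|+\sum_{g\in\cF}\frac{|\gamma_g'(\tau)|}{|\gamma_g(\tau)|+\ep^k}>R .$$
All these functions are bounded. By monotonicity, the integral of the left side over the intervals is $O(\log(1/\ep))$. By Fubini's theorem, $E_{Q,i}$ has measure $O(\ep^{\delta/2}\log(1/\ep))$.

Now thicken $E_{Q,i}$ by $\ep^{1/2}$ in each coordinate direction in turn. At each stage the set meets every line in a bounded number of intervals, so its measure increases by $O(\ep^{1/2})$. Summing over $Q$ and $i$ proves the lemma.
\end{proof}

\section{Slow orbits and the Lefschetz theorem}

From now on
$$k=2ns+4,\qquad \delta=\frac1{k(k+1)},\qquad \ep=t^A,$$
where $A$ is an arbitrary positive integer and $t>0$. Flat terms are smaller than every power of $\ep$. Negative $t$ is handled by changing its sign.

\begin{proposition}\label{slow}
Fix a nilpotent system, a sufficiently small open neighborhood $U$ of $K$, and a cube $\Omega\subset\R^d$. For all small $t$ there are $b\in\Omega$ and a continuous map $f:\overline U\to M$ such that
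$$\Big|f-\exp\Big(\sum b^aY_a\Big)\circ h_t\Big|\leq\ep^{1/2},$$
and every fixed point $x$ of $f$ satisfies $|Y|(x)<\ep^{1/2}$.
\end{proposition}

\begin{proof}
Since $h$ fixes $K$, we may take $U$ so small that $\overline U\cup h(\overline U)$ has a compact neighborhood $Z$ near which the first $k$ iterates of $h$ are defined and stay in the domain of the system.

\smallskip\noindent{\em Construction of $f$.}
Let $c=(c_i^a)$, $0\leq i<k$, $1\leq a\leq d$, range over $\Pi=\Omega\times[-1,1]^{d(k-1)}$, with $c_0\in\Omega$. Define $c'$ by $(c')_i^a=c_{i+1}^a$, where $c_k^a=0$. Set
$$\phi_c=\exp\Big(\sum c_0^aY_a\Big)\circ h_t,\qquad \Phi(x,c)=(\phi_c(x),\,c+\ep c'),\qquad \Delta u=u\circ\Phi-u .$$
Let $\cU$ consist of the functions $x^\alpha$ and $(\theta e_I)x^\alpha$. Let $\cF$ consist of the $\Delta^ju$ with $u\in\cU$ and $0\leq j\leq k$. Their $C^r$ norms are bounded independently of $t$. By Lemma \ref{sard}, choose $c\in\Pi$ so that all parameters $c+\tau c'$, $0\leq\tau\leq\ep$, are good.

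Taking linear combinations in \eqref{good}, we find at each point $(x,c+\tau c')$ with $x\in Z$ a vector $\xi$ such that
$$|\xi|=O(\ep^{-\delta}),\qquad |(c'+\xi)g|=O\big(\ep^{-\delta}(|g|+\ep^k)\big)\quad(g\in\cF).$$
With fixed constants and strict inequalities, these conditions are open, and convex in $\xi$. A partition of unity therefore gives a smooth time-dependent vector field $\xi_\tau$ satisfying them. Let $\psi$ be its flow from time $0$ to time $\ep$. It moves points by $O(\ep^{1-\delta})$, and by Gronwall's inequality
\begin{equation}\label{gron}
|g(\psi(x),c+\ep c')-g(x,c)|=O\big(\ep^{1-\delta}(|g(x,c)|+\ep^k)\big)\quad(g\in\cF).
\end{equation}
Put $b=c_0$ and $f=\psi^{-1}\circ\phi_c$. The first assertion holds.

Let $f(x)=x$. Then $\Phi(x,c)=(\psi(x),c+\ep c')$, so the left side of \eqref{gron} is $|\Delta g(x,c)|$. Applying this to $g=u,\Delta u,\Delta^2u,\dots$ gives
\begin{equation}\label{isslow}
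|\Delta^ju(x,c)|=O(\ep^{j(1-\delta)}),\qquad u\in\cU,\quad 0\leq j\leq k .
\end{equation}
Suppose that $|Y|(x)\geq\ep^{1/2}$. Choose $a$ and $\alpha$ with $|Y_ax^\alpha(x)|=|Y|(x)$, write $\pa_i=\pa/\pa c_i^a$, and consider the $k\times k$ matrix
$$T_{ji}=\ep^{-j-1}\,\pa_i\Delta^{j+1}x^\alpha(x,c),\qquad 0\leq i,j<k .$$
We estimate its determinant from below and from above.

\smallskip\noindent{\em Variation of the orbit.}
Let $x_l$ be the first component of $\Phi^l(x,c)$. Then
$$x_{l+1}=\exp(\theta c(l))(h_t(x_l)),\qquad c(l)=\sum_{i,a'}\binom li\ep^ic_i^{a'}e_{a'}\in\fg .$$
Differentiate with respect to $c_i^a$, keeping $x_0=x$ fixed. By \eqref{transport} and variation of constants,
\begin{equation}\label{var}
\pa_ix_l\equiv(\theta v_l)(x_l),\qquad
v_{l+1}=e^{-\ad c(l)}v_l+\binom li\ep^i\int_0^1e^{-\tau\ad c(l)}e_a\,d\tau ,
\end{equation}
with $v_0=0$.

\smallskip\noindent{\em The diagonal.}
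The point $x_l$ does not depend on $c_i$ for $i\geq l$, so $T$ is lower triangular. For $i=j$ only $x_{j+1}$ contributes, and $v_{j+1}$ is $\ep^j$ times the sum of $e_a$ and a bounded combination of longer brackets. By \eqref{isslow}, $|x_{j+1}-x|=O(\ep^{1-\delta})$. Using \eqref{deep}, we get
$$\ep\,T_{jj}=Y_ax^\alpha(x)+O\big(t\,|Y|(x)\big)+O(\ep^{1-\delta}).$$
Hence, for small $t$,
\begin{equation}\label{lower}
|\det T|\geq2^{-k}\ep^{-k/2}=2^{-k}\ep^{-ns-2}.
\end{equation}

\smallskip\noindent{\em The norm.}
Say that a sequence indexed by $0\leq l\leq k$ has \emph{order} $\nu$ if its $j$-th differences are $O(\ep^{j-\nu})$ for all $j$. Orders add under products, by the Leibniz rule for differences. A sequence which starts at $0$, and whose first difference has order $\nu\geq0$, has order $\nu+1$.

The sequences $c(l)$ and $\binom li\ep^i$ have order $0$. Since $\ad c(l)$ raises length, the length $m$ component of $v_{l+1}-v_l$ in \eqref{var} involves only components of $v_l$ of length less than $m$. By induction, the length $m$ component of $v_l$ has order $m$. So $v_l$ has order $s$.

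By \eqref{isslow}, each sequence $((\theta e_I)x^\alpha)(x_l)$ has order $k\delta$. Indeed, its $j$-th differences at any $l$ are combinations of its differences of order at least $j$ at $l=0$. It follows from \eqref{var} that $\pa_ix^\alpha(x_l)$ has order $s+k\delta$. Therefore
\begin{equation}\label{norm}
\|T\|=O(\ep^{-s-k\delta}).
\end{equation}

\smallskip\noindent{\em The rank.}
Since $c$ is good, choose for each $i$ a vector $\xi_i\in T_xM$ satisfying \eqref{good} for $\pa_i$. Put
$$T'_{ji}=\ep^{-j-1}(\pa_i+\xi_i)\Delta^{j+1}x^\alpha(x,c).$$
By \eqref{good} and \eqref{isslow}, $\|T'\|=O(\ep^{-(k+1)\delta})$. The matrix $T-T'$ factors through $T_xM$, so it has rank at most $n$. Thus all but $n$ of the singular values of $T$ are at most $\|T'\|$, and
\begin{equation}\label{upper}
|\det T|\leq\|T\|^n\|T'\|^{k-n}=O(\ep^{-ns-k(k+1)\delta})=O(\ep^{-ns-1}).
\end{equation}
For small $t$ this contradicts \eqref{lower}.
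\end{proof}

The map $f$ tends to $h$ uniformly as $t\to0$. So its fixed point index in $U$ is $\ind(h,K)$. At a fixed point $x$ of $f$, the bound on $|Y|(x)$ shows that the flow of $\sum b^aY_a$ moves $x$ by $O(\ep^{1/2})$. Hence
\begin{equation}\label{near}
|Y|(x)+|h_t(x)-x|=O(t^{A/2}).
\end{equation}

For analytic deformations we use the following facts \cite{BM}. The minimum over a compact semianalytic set of an analytic family of functions is subanalytic in the parameter. A bounded subanalytic function of $t>0$ has a convergent Puiseux expansion at $0$. If $u,v$ are continuous subanalytic functions on a compact set and $v$ vanishes wherever $u$ does, then $|v|^\beta=O(|u|)$ for some $\beta$ (\L ojasiewicz).

\begin{theorem}[Lefschetz theorem]\label{lef}
Suppose that $\Gamma$ has finite Malcev rank and $\ind(h,K)\neq0$. Let $U$ be a neighborhood of $K$. For every smooth deformation of $(h,\Gamma)$, we have $\inf_UD_t=O(t^m)$ for all $m$. If the deformation is real analytic, then $h_t$ and $\rho_t(\Gamma)$ have a common fixed point in $U$ for all small $t$.
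\end{theorem}

\begin{proof}
Apply Proposition \ref{slow} to the system of Lemma \ref{log}. The map $f$ has a fixed point $x$. By \eqref{near} and $\exp Y_a\equiv\rho_t(g_a)$, we have $D_t(x)=O(t^{A/2})$, and $A$ is arbitrary.

In the analytic case, take the minimum of $D_t^2$ over a compact semianalytic neighborhood of $K$ in $U$. It is a subanalytic function of $t$ which is $O(t^m)$ for all $m$. So it vanishes for small $t$.
\end{proof}

\begin{corollary}\label{lie}
Let a connected nilpotent Lie group $G$ act smoothly on $M$ and commute with $h$. If $\ind(h,K)\neq0$, then some point of $K$ is fixed by $G$. In particular, a smooth self-map of a closed manifold which commutes with a flow without fixed points has Lefschetz number zero.
\end{corollary}

\begin{proof}
Let $\zeta_a$ be the vector fields of a basis of the Lie algebra. Take $h_t=h$, $Y_a=t\zeta_a$ and $A=4$. By \eqref{near}, there are points where all the $\zeta_a$ and $|h(x)-x|$ are $O(t)$. Take a limit point.
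\end{proof}

We now compute the index from the common fixed points. Suppose that the deformation is analytic, and has finitely many common fixed points near $K$ for each small $t>0$. After replacing $t$ by a power of $t$, they are given by analytic arcs $x_1(t),\dots,x_q(t)$. For $b\in\R^d$, let
$$P_j(t,b)=\exp\Big(\sum_a b^a\log D\rho_t(g_a)\Big)\circ Dh_t\quad\text{on }T_{x_j(t)}M .$$
Call $x_j$ \emph{nondegenerate} if $\det(I-P_j)$ is not identically zero. In that case
$$\det(I-P_j(t,b))=t^{\nu_j}\big(p_j(b)+O(t)\big)$$
for a nonzero polynomial $p_j$.

\begin{theorem}[Fixed point formula]\label{formula}
If $\Gamma$ has finite Malcev rank and all the $x_j$ are nondegenerate, then for every $b$ at which no $p_j$ vanishes,
$$\ind(h,K)=\sum_{j=1}^q\sign p_j(b).$$
In particular there are at least $|\ind(h,K)|$ common fixed points.
\end{theorem}

\begin{proof}
If $q=0$, use Theorem \ref{lef}. Otherwise take a cube $\Omega$ around $b$ on which no $p_j$ vanishes. Choose an integer $\nu>\max\nu_j$ so large that the balls of radius $r=t^\nu$ around the $x_j(t)$ are disjoint for small $t$.

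The \L ojasiewicz inequality gives $\big(t\min_j|x-x_j(t)|\big)^\beta=O(D_t(x))$ near $K$. Take $A>\max(4\nu,\,2\beta(\nu+1))$, and let $f$ and $b'\in\Omega$ be given by Proposition \ref{slow}. By \eqref{near}, all fixed points of $f$ lie inside these balls.

Since $\exp Y_a\equiv\rho_t(g_a)$, we have $Y_a(x_j(t))\equiv0$, and $DY_a\equiv\log D\rho_t(g_a)$ at $x_j(t)$. So in a chart centered at $x_j(t)$,
$$f(z)=P_j(t,b')z+O(r^2)\qquad(|z|\leq r).$$
On the other hand $\|(I-P_j(t,b'))^{-1}\|=O(t^{-\nu_j})$, and $r=o(t^{\nu_j})$. Hence the linear part of $z-f(z)$ dominates on the sphere $|z|=r$. The index of $f$ in the $j$-th ball is therefore $\sign p_j(b')=\sign p_j(b)$. Add these indices.
\end{proof}

\section{Holonomy invariant measures}

Let $F$ be a smooth foliation of a closed manifold $V\subset\R^N$, with leaves of dimension $n$. Let $C$ be a holonomy invariant transverse measure, possibly signed, and finite on compact transversals. Set
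$$\chi_C=\Big\langle\int_Fe(TF),\,C\Big\rangle .$$
This is the Lefschetz number $L_C(\mathrm{id};\text{de Rham})$ of \cite{BH10}; see \cite[\S3]{BH24}. If $F$ is not oriented, we use forms with coefficients in its orientation bundle. Fix a Thom form $\mathcal T$ on $TF$ supported in the unit ball bundle. For every smooth section $\sigma$ of $TF$, the form $\sigma^*\mathcal T$ represents $e(TF)$.

We allow a second kind of bracket relation, which will be needed for nontrivial fibrations.

\begin{proposition}\label{folprop}
Let $Y_1,\dots,Y_d$ be smooth families of vector fields tangent to $F$ which vanish at $t=0$. Suppose that either
\begin{itemize}
\item[(i)] all their brackets of length $s$ are flat, or
\item[(ii)] $[Y_a,Y_b]\equiv\sum_l\omega^l(Y_a,Y_b)Y_l$ for smooth $2$-forms $\omega^1,\dots,\omega^d$.
\end{itemize}
If $\chi_C\neq0$, then $\min_V|Y|=O(t^m)$ for all $m$.
\end{proposition}

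\begin{proof}
In case (ii) take $s=2$, so that $\fg=\R^d$ and $\theta e_a=Y_a$. Keep $k,\delta,\ep,\cU$ and $c'$ as in Section 4, with $\Pi=[-1,1]^{dk}$. Replace $\Delta$ by the vector field
$$W=X_c+\ep c'\quad\text{on }V\times\R^{dk},\qquad X_c=\sum c_0^aY_a ,$$
and let $\cF$ consist of the $W^ju$ with $u\in\cU$ and $0\leq j\leq k$. Fix a finite atlas of foliation charts, each relatively compact in a larger one. Lemma \ref{sard} applies to every closed plaque, with uniform constants. Suppose that $|Y|\geq\ep^{1/2}$ on $V$ for a sequence of $t$ tending to $0$. We show that $\chi_C=0$.

\smallskip\noindent{\em There are no slow orbits.}
We claim that if $c$ is good for a plaque containing $x$, then for small $t$ we cannot have
\begin{equation}\label{cslow}
|W^ju(x,c)|=O(\ep^{j(1-\delta)}),\qquad u\in\cU,\quad0\leq j\leq k .
\end{equation}
Assume \eqref{cslow}. Choose $a,\alpha$ as before and put $T_{ji}=\ep^{-j-1}\pa_iW^{j+1}x^\alpha(x,c)$. This matrix is lower triangular with diagonal entries $\ep^{-1}Y_ax^\alpha(x)$, so \eqref{lower} holds. The rank estimate is unchanged, the vectors $\xi_i$ now lying in $T_xF$. It remains to prove \eqref{norm}.

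The number $W^ju(x,c)$ is the $j$-th derivative at $\tau=0$ of $u(x(\tau))$, where
$$\dot x=\theta c(\tau),\qquad x(0)=x,\qquad c(\tau)=\sum_{i,a'}\frac{(\ep\tau)^i}{i!}c_i^{a'}e_{a'} .$$
The variational equation gives $\pa_ix(\tau)\equiv(\theta v(\tau))(x(\tau))$, where $v(0)=0$ and
$$\dot v=-[c(\tau),v]+\frac{(\ep\tau)^i}{i!}e_a
\quad\text{or}\quad
\dot v=-\sum_l\omega^l(\dot x,\theta v)e_l+\frac{(\ep\tau)^i}{i!}e_a$$
in cases (i) and (ii) respectively.

In case (i), the length $m$ component of $v$ is $\ep^{-m}$ times a polynomial in $\ep\tau$ with bounded coefficients. So $v^{(j)}(0)=O(\ep^{j-s})$.

In case (ii), the coefficients $\omega^l(\dot x,Y_b)$ are linear in $\dot x$. By \eqref{cslow} and the chain rule, their $j$-th derivatives at $0$ are $O(\ep^{(j+1)(1-\delta)})$ for $j<k$. By induction, $v^{(j)}(0)=O(\ep^{(j-1)(1-\delta)})$ for $1\leq j\leq k$.

In both cases the Leibniz rule and \eqref{cslow} give \eqref{norm}. Hence \eqref{upper} holds, which proves the claim.

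\smallskip\noindent{\em A section of $TF$.}
Let $\xi=\xi(x,c)\in T_xF$ minimize the strictly convex quadratic function
$$|\xi|^2+\sum_{g\in\cF}\frac{((c'+\xi)g)^2}{g^2+\ep^{2k}} .$$
It depends smoothly on $(x,c)$. Put $\sigma_c=\ep^{-k}(X_c-\ep\xi)$, so that $W=\ep(c'+\xi)+\ep^k\sigma_c$.

Suppose that $c$ is good for a plaque $P$. On $P$ the minimum is then $O(\ep^{-2\delta})$. At a point of $P$ where $|\sigma_c|\leq1$, we would have
$$|Wg|=O(\ep^{1-\delta}|g|+\ep^k)\quad\text{for all }g\in\cF,$$
and hence \eqref{cslow}. By the claim, $\sigma_c^*\mathcal T$ vanishes on $P$.

\smallskip\noindent{\em The remaining plaques.}
For every $\kappa>0$ we show that, uniformly in $P$ and $c$,
\begin{equation}\label{vol}
\int_P|\sigma_c^*\mathcal T|=O(\ep^{-n\kappa}).
\end{equation}
In an orthonormal frame we have $\sigma_c=\Psi\circ J$. Here $J$ lists $X_c$ and the values, leafwise gradients and derivatives along $c'$ of the functions in $\cF$. It is bounded in every $C^r$. The map $\Psi$ is rational of bounded degree. It involves only the denominators $g^2+\ep^{2k}$ and the inverse of a symmetric matrix which is at least the identity. So on bounded sets its derivatives of order at most two are bounded by a fixed power of $1/\ep$.

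Cut $P$ into $O(\ep^{-n\kappa})$ cubes of side about $\ep^\kappa$. On each, replace $J$ by a Taylor polynomial. If its degree is large enough, depending on $\kappa$ but not on $\ep$, this changes the integrand by $O(1)$. The part of the new graph lying in the unit ball bundle is a bounded $n$-dimensional semialgebraic set of bounded complexity. Its volume is $O(1)$, by the Cauchy--Crofton formula \cite{YC}. This proves \eqref{vol}.

Finally, $\chi_C=\langle\int_F\sigma_c^*\mathcal T,C\rangle$ for every $c$. Average over $c\in\Pi$. By Lemma \ref{sard}, each plaque contributes only for a set of $c$ of measure $O(\ep^{\delta/5})$. So $|\chi_C|=O(\ep^{\delta/5-n\kappa})$. Taking $\kappa<\delta/(5n)$ gives $\chi_C=0$.
\end{proof}

\begin{theorem}\label{meas}
Suppose that $\chi_C\neq0$.
\begin{enumerate}
\item Every smooth action on $V$ of a connected nilpotent Lie group, with orbits tangent to $F$, has a fixed point.
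\item Let $\Gamma$ have finite Malcev rank. Let $\rho_t$ be a smooth deformation of its trivial action on $V$, with the curves $t\mapsto\rho_t(g)(x)$ tangent to $F$. Then $\min_VD_t=O(t^m)$ for all $m$. If $\rho_t$ is real analytic, it has a fixed point for all small $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Proposition \ref{folprop} to $Y_a=t\zeta_a$, as in Corollary \ref{lie}. For (2), the formal logarithms of Lemma \ref{log} annihilate the local first integrals of $F$, so the $Y_a$ can be chosen tangent to $F$. Apply Proposition \ref{folprop} and conclude as in Theorem \ref{lef}.
\end{proof}

\section{Compact leaves}

A real analytic deformation of a foliation is a family $F_t$ of foliations whose tangent planes depend analytically on the point and on $t$. Together they form a foliation of the product of $V$ with an interval. Its holonomy along a compact leaf $L$ of $F_0$ gives an analytic family of local actions of $\pi_1(L)$ on a transversal. For small $t$, a point near $L$ fixed by a given finite set of generators lies on a leaf of $F_t$ which is a section of a tubular neighborhood of $L$ \cite{BoH}.

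\begin{theorem}[Stability of fibrations]\label{stab}
Let $V\to B$ be a real analytic fibration of closed manifolds with connected fibre $L$, let $\Gamma=\pi_1(L)$, and assume $\chi(B)\neq0$. Suppose that either
\begin{itemize}
\item[(a)] the fibration is a product and $\Gamma$ has finite Malcev rank, or
\item[(b)] $\Gamma_2/\Gamma_3$ is finite, and the monodromy on $H_1(L;\R)$ is trivial.
\end{itemize}
Then every real analytic deformation $F_t$ of the foliation by fibres has, for all small $t$, a compact leaf close to a fibre and diffeomorphic to it.
\end{theorem}

\begin{proof}
In case (a), the holonomy is an analytic deformation of the trivial action of $\Gamma$ on $B$. Apply Theorem \ref{lef} with $h_t=\mathrm{id}$ and $K=B$. The index is $\chi(B)$.

In case (b) there may be no global transversal, and we glue the local logarithms. Identify the first homology of all fibres with $\R^d$. Choose a finite good cover $\{W_i\}$ of $B$, with an analytic section of the fibration over each $W_i$. Until the last paragraph we work with formal series in $t$.

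Let $\rho^i_t$ be the holonomy action on the $i$-th section, which we identify with $W_i$. By the proof of Lemma \ref{log} with $s=2$, the logarithms of its elements commute. So there are commuting formal vector fields $\zeta^i=(\zeta^i_1,\dots,\zeta^i_d)$, vanishing at $t=0$, with
$$\rho_t^i(g)=\exp([g]\cdot\zeta^i),\qquad [g]\in\R^d .$$
Over $W_i\cap W_j$, choose a fibrewise homotopy between the two sections. Its holonomy $\phi_{ij}$ is the identity modulo $t$ and carries $\zeta^j$ to $\zeta^i$. On triple intersections,
$$\phi_{ij}\phi_{jl}=\exp(\gamma_{ijl}\cdot\zeta^i)\,\phi_{il},$$
where $\gamma_{ijl}\in\R^d$ is the class of the loop formed by the three homotopies. These constants form a \v Cech cocycle. Using a partition of unity, choose smooth $\R^d$-valued functions $z_{ij}$ and $1$-forms $\alpha_i$ with
$$z_{ij}+z_{jl}-z_{il}=-\gamma_{ijl},\qquad \alpha_i-\alpha_j=dz_{ij}.$$
Then $\omega=d\alpha_i$ is a global $\R^d$-valued $2$-form. For each fixed $y\in B$, the maps $\Theta^y_{ij}=\exp(z_{ij}(y)\cdot\zeta^i)\,\phi_{ij}$ satisfy $\Theta^y_{ij}\Theta^y_{jl}=\Theta^y_{il}$.

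There are formal maps $q_i:W_i\to W_i$, equal to the identity modulo $t$, with
$$q_i(y)=\Theta^y_{ij}(q_j(y)).$$
Indeed, if this holds modulo $t^m$, the defect in degree $m$ is a \v Cech $1$-cocycle of vector fields. It is a coboundary, so it can be corrected. Differentiating the equation shows that the maps
$$S_i=Dq_i-\alpha_i\cdot(\zeta^i\circ q_i)$$
satisfy $S_i=D\Theta^y_{ij}\circ S_j$. They are the identity modulo $t$, hence invertible. Therefore
$$Y_a=S_i^{-1}(\zeta^i_a\circ q_i)$$
defines global formal vector fields on $B$.

To compute their brackets, use $q_i$ as a change of coordinates and drop the index $i$. Then $S=I-\alpha\cdot\zeta$ and $Y_a=\zeta_a+\alpha(Y_a)\cdot\zeta$. Since the $\zeta_l$ commute,
$$[Y_a,Y_b]=\big(Y_a\alpha(Y_b)-Y_b\alpha(Y_a)\big)\cdot\zeta=\big(\omega(Y_a,Y_b)+\alpha([Y_a,Y_b])\big)\cdot\zeta .$$
Thus $S[Y_a,Y_b]=\omega(Y_a,Y_b)\cdot\zeta$, that is, $[Y_a,Y_b]=\sum_l\omega^l(Y_a,Y_b)Y_l$.

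Realize these formal objects by smooth families. Apply Proposition \ref{folprop}(ii) to the foliation of $B$ by its components, with the counting measure. We get points $y_t$ with $|Y|(y_t)=O(t^m)$ for every $m$. Choose compact semianalytic sets $Z_i\subset W_i$ whose interiors cover $B$. For small $t$ there is an $i$ such that $q_i(y_t)\in Z_i$, and there $\zeta_a^i\equiv S_iY_a$ is $O(t^m)$. So the minimum, over $i$ and over $Z_i$, of the squared displacement of $\rho^i_t$ is $O(t^m)$ for every $m$. It is subanalytic, so it vanishes for small $t$. This gives the compact leaf.
\end{proof}

Theorem \ref{lef} also applies to a single leaf. When $1$ is not an eigenvalue of the linear holonomy of $z$, the next statement follows from Hirsch's stability theorem \cite{Hi}. Here the fixed point may be arbitrarily degenerate.

\begin{corollary}
Let $L$ be a compact leaf of a real analytic foliation. Suppose that $\pi_1(L)$ is generated by a central element $z$ and a subgroup $\Gamma$ of finite Malcev rank with trivial holonomy. Suppose that the holonomy of $z$ has an isolated fixed point of nonzero index at $L$. Then $L$ persists under every real analytic deformation. If the persisting leaves are finite in number and nondegenerate, their number is at least the absolute value of that index.
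\end{corollary}

\begin{proof}
Apply Theorems \ref{lef} and \ref{formula}, with $h_t$ the holonomy of $z$.
\end{proof}

\begin{remark}\rm
Neither hypothesis in Theorem \ref{stab}(a) can be dropped. Suppose that $B$ is connected with $\chi(B)=0$, and that $b_1(L)>0$. Take a nowhere zero analytic vector field $\zeta$ on $B$ and a nonzero homomorphism $\lambda:\Gamma\to\R$. The action $g\mapsto\exp(t\lambda(g)\zeta)$ has no fixed point for small $t\neq0$. So for connected $B$ and $\Gamma$ of finite Malcev rank with $b_1>0$, the product fibration is stable under analytic deformations if and only if $\chi(B)\neq0$. On the other hand, if $\Gamma$ maps onto a free group of rank two, rotations of $S^2$ by the angle $t$ about two different axes give a deformation without fixed points.
\end{remark}

\end{document}
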